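\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the Green--Tao theorem for sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ter\"av\"ainen and Wang proved that a set of primes up to $N$ with no nontrivial
$k$-term arithmetic progression has relative density $O((\log\log N)^{-c_4})$ for
$k=4$ and $O(\exp(-(\log\log\log N)^{c_k}))$ for $k\geq5$. We give a short and
elementary deduction of these bounds from the Szemer\'edi-type bounds in the integers
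on which their proof also relies. In fact, we bound the relative density by
$O_k(r_k(L)/L)$, where $L$ is a fixed power of $\log N$.

The deduction uses an upper bound sieve, inclusion--exclusion and the Cauchy--Schwarz
inequality. It needs no inverse theorem, nilsequences or regularity lemma.
\end{abstract}

\maketitle

\section{Introduction}

The Green--Tao theorem~\cite{GT} states that every subset of the primes $\PP$ of
positive relative density contains arithmetic progressions of every length. One can
ask how quickly the density may decay before this fails. For progressions of length
three, the first bound was found by Green~\cite{Green}, and it was sharpened by
Helfgott and de Roton~\cite{HR} and by Naslund~\cite{Nas}. These results have since
been superseded by the bound of Kelley and Meka~\cite{KM} for arbitrary sets of
integers.

For longer progressions, the starting point is again a bound in the integers. Let
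$r_k(L)$ be the largest size of a subset of $[L]=\{1,\dots,L\}$ with no nontrivial
$k$-term progression. After the work of Gowers~\cite{Go}, it was shown by Green and
Tao~\cite{GT4} for $k=4$, and by Leng, Sah and Sawhney~\cite{LSS} for $k\geq5$, that
for some $c_k'>0$ and all $L\geq3$,
\begin{equation}\label{eq:sz}
\frac{r_k(L)}{L}\ll_k
\begin{cases}(\log L)^{-c_4'},&k=4,\\ \exp(-(\log\log L)^{c_k'}),&k\geq5.\end{cases}
\end{equation}
These bounds do not reach the density of the primes, so a transference argument is
needed. Rimani\'c and Wolf~\cite{RW} showed that a subset of $[N]\cap\PP$ without
$k$-term progressions has relative density $O_k(r_k(L)/L)$, with $L$ a power of
$\log\log N$. Ter\"av\"ainen and Wang~\cite[Theorem 1.1]{TW} then obtained the
following result from~\eqref{eq:sz}.

\begin{theorem}[Density bound]\label{thm:main}
For every $k\geq4$ there is $c_k>0$ with the following property. If $N\geq100$ and
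$\mathcal A\subseteq[N]\cap\PP$ has no nontrivial $k$-term arithmetic progression,
then
\[
\frac{|\mathcal A|}{|[N]\cap\PP|}\ll_k
\begin{cases}(\log\log N)^{-c_4},&k=4,\\
\exp(-(\log\log\log N)^{c_k}),&k\geq5.\end{cases}
\]
\end{theorem}

Their transference argument extends the quasipolynomial inverse theorem~\cite{LSSinv}
to unbounded functions, runs an energy increment on level sets of nilsequences, and
proves Type~I and Type~II estimates for nilsequences. More recently, a preprint of
OpenAI~\cite{OAI} has given the bound
$r_k(N)\ll_k N\exp(-c(\log N)^{\varepsilon})$, with $c,\varepsilon>0$ depending on
$k$. This lies below the density of the primes, so it implies much more than
Theorem~\ref{thm:main}. Its proof is a long density increment argument that also rests
on the inverse theorem and on the equidistribution of nilsequences. We make no use of
it.

The purpose of this paper is to give a simple proof of Theorem~\ref{thm:main}. We
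obtain it from the following statement, which replaces $\log\log N$ by $\log N$ in the
theorem of Rimani\'c and Wolf.

\begin{theorem}[Transference]\label{thm:transfer}
Let $k\geq3$ and $N\geq3$, and put $\gamma=100^{-k}$ and
$L=\lfloor(\log N)^{\gamma}\rfloor$. If $\mathcal A\subseteq[N]\cap\PP$ has no
nontrivial $k$-term arithmetic progression, then
\[
\frac{|\mathcal A|}{|[N]\cap\PP|}\ll_k\frac{r_k(L)}{L}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:transfer} quotes only a standard upper bound sieve
(Lemma~\ref{lem:sieve}) and the elementary estimates of Chebyshev and Mertens. The
bounds~\eqref{eq:sz}, which are deep, are used as a black box, as they are
in~\cite{TW}. They enter only in the last lines of the paper.

\subsection{Proof outline}

After the $W$-trick, the set $\mathcal A$ becomes a function $f\geq0$ on a cyclic
group, bounded by a sieve majorant $\nu$. The usual approach compares $\nu$ with the
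constant function $1$. However, the $W$-trick can remove only the primes up to about
$\log N$, so the comparison saves only a power of $\log N$. The dense model theorem
of~\cite{Go2,RTTV} then loses an exponential, and this is why $\log\log N$ appears
in~\cite{RW}. The work in~\cite{TW} goes into reducing that loss.

We accept the exponential loss and change the function with which $\nu$ is compared.
Let $\mu$ be the \emph{Cram\'er model}, that is, the normalised indicator of the
numbers with no prime factor below $z=\exp(L^{k+3})$. It has two useful properties.

First, we can choose $\nu$ so that $\|\nu-\mu\|_{U^{2k-2}}$ is at most a negative
power of $z$. This is exponentially small in a power of $L$, so we may replace $\nu$
by $\mu$ when testing against polynomials in dual functions, even of degree about
$L^{k+2}$. We use this to pass from $f$ to a function $g\leq\mu$ that has few
progressions and has mean at least $\E f-O(1/L)$. The function is explicit:
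\[
g=\mu\prod_{i=1}^k(1-F_i/L)^{m_i},
\]
where $F_i(x)$ counts certain progressions whose $i$th term is $x$. The factors remove
the points that lie in many progressions, and $f$ has little mass at such points. No
counting lemma is needed.

Second, $z$ is so small compared with $N$ that inclusion--exclusion gives the linear
forms condition for $\mu$ with as many as $O(L)$ forms. Here the error is only a
negative power of $\log N$, but that is enough to run Varnavides' argument on the
$L$-term progressions in the support of $\mu$. This step loses only powers of $L$, and
it gives $\E g\ll r_k(L)/L$.

Several of the ingredients are borrowed. The $W$-trick and the testing of a majorant
against polynomials in dual functions come from~\cite{Green,GT}. Replacing the $k$
copies of $f$ one at a time is modelled on the densification argument of Conlon, Fox
and Zhao~\cite{CFZ}. Writing a product of dual functions as an average of dual
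functions is a device used by Zhao~\cite{Zhao}. The Cram\'er model was used as an
approximant in Gowers norms by Tao and Ter\"av\"ainen~\cite{TT}, who also proved linear
forms estimates for it. Weighted versions of Varnavides' argument~\cite{Var}, with
linear forms conditions of growing complexity, are due to Fox and Zhao~\cite{FZ}; see
also Tao and Ziegler~\cite{TZ}. To our knowledge, the new points are the splitting of
the transference into these two steps and the construction of $g$.

\subsection{Organisation of the paper}

Section~\ref{sec:model} constructs $g$ in an abstract setting. In
Section~\ref{sec:sieve} we define $\mu$ and $\nu$ and prove the estimates that they
must satisfy. Section~\ref{sec:final} carries out Varnavides' argument and deduces
both theorems.

\subsection{Notation}

The integer $k\geq3$ is fixed, and implied constants may depend on it. The letter $p$
denotes a prime, and $\varphi$ is Euler's function. We work in $G=\Z/M\Z$, where $M>k$
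is prime. The symbol $\E$ denotes an average, taken over $G$ unless another range is
shown. For $f_1,\dots,f_k,f\colon G\to\R$, put
\[
T(f_1,\dots,f_k)=\E_{x,d}\prod_{j=1}^kf_j(x+jd),\qquad T(f)=T(f,\dots,f).
\]

\subsection*{Gowers norms}

For $f\colon G\to\R$ and $s\geq1$, the Gowers norm is given by
\[
\|f\|_{U^s}^{2^s}=\E_{x,h_1,\dots,h_s}\prod_{S\subseteq[s]}
f\Bigl(x+\sum_{i\in S}h_i\Bigr).
\]
Both steps of the proof use the following standard inequality.

\begin{lemma}[Iterated Cauchy--Schwarz]\label{lem:cs}
Let $I$ be a nonempty finite set of integers. Let $\Phi\colon G^2\to\R$, and let
$u_i\colon G\to[-1,1]$ for $i\in I$. Then
\[
\Bigl|\E_{x,d}\,\Phi(x,d)\prod_{i\in I}u_i(x+id)\Bigr|^{2^{|I|}}
\leq\E_{x,d}\,\E_{\vec h\in G^I}\prod_{S\subseteq I}
\Phi\Bigl(x-\sum_{i\in S}ih_i,\ d+\sum_{i\in S}h_i\Bigr).
\]
If $\Phi(x,d)=\xi(x)$ and $M$ divides no element of $I$, then the right-hand side
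equals $\|\xi\|_{U^{|I|}}^{2^{|I|}}$.
\end{lemma}

\begin{proof}
Pick $i\in I$ and put $\Psi(x,d)=\Phi(x,d)\prod_{j\in I\setminus\{i\}}u_j(x+jd)$. The
shift $(x,d)\mapsto(x-ih,d+h)$ preserves $u_i(x+id)$. Averaging over $h$ and applying
Cauchy--Schwarz gives
\begin{align*}
\bigl|\E_{x,d}\Psi(x,d)u_i(x+id)\bigr|^2
&\leq\E_{x,d}\bigl|\E_h\Psi(x-ih,d+h)\bigr|^2\\
&=\E_h\E_{x,d}\Psi(x,d)\Psi(x-ih,d+h).
\end{align*}
This is the claim if $|I|=1$. Otherwise, for each $h$ the last inner average has the
original form, with $I\setminus\{i\}$ in place of $I$, with $\Phi(x,d)\Phi(x-ih,d+h)$
in place of $\Phi$, and with $u_j(\cdot)u_j(\cdot+(j-i)h)$ in place of $u_j$. The claim
follows from H\"older's inequality and induction. For the final assertion, substitute
$h_i$ for $-ih_i$.
\end{proof}

\section{An explicit dense model}\label{sec:model}

In this section we move from a function bounded by $\nu$ to a function bounded by
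$\mu$. We need only one-sided conclusions: the mean should not drop much, and the
number of progressions should stay small.

\begin{proposition}[One-sided dense model]\label{prop:model}
Let $L\geq2$ be an integer and let $B\geq2$. Let $f,\mu\colon G\to[0,B]$ and
$\nu\colon G\to\R$ satisfy $f\leq\nu$ and $\E\mu\leq2$. Assume the following.
\begin{enumerate}
\item \textup{(Bounded dual functions)} For all $i\in[k]$ and $x\in G$,
\[
\E_d\prod_{1\leq j<i}\mu(x+(j-i)d)\prod_{i<j\leq k}f(x+(j-i)d)\leq L.
\]
\item \textup{(Uniformity)} $\|\nu-\mu\|_{U^{2k-2}}\leq L^{-1}B^{-2kL^{k+2}}$.
\item \textup{(Few progressions)} $T(f)\leq L^{-k-2}$.
\end{enumerate}
Then there is a function $g$ on $G$ with $0\leq g\leq\mu$ such that
\[
T(g)\leq L^{-2}\qquad\text{and}\qquad\E f\leq\E g+\frac{k+1}{L}.
\]
\end{proposition}

\begin{proof}
Put $m_i=L^{k+3-i}$ for $0\leq i\leq k$. For $i=1,\dots,k$ in turn, define
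\begin{gather*}
F_i(x)=\E_d\prod_{1\leq j<i}g_j(x+(j-i)d)\prod_{i<j\leq k}f(x+(j-i)d),\\
\phi_i=(1-F_i/L)^{m_i},\qquad g_i=\mu\phi_i.
\end{gather*}
By (1) and induction, $0\leq F_i\leq L$, and so $0\leq\phi_i\leq1$ and
$0\leq g_i\leq\mu$. Set $\phi=\phi_1\cdots\phi_k$ and $g=\mu\phi$.

\smallskip\noindent\textbf{Counting progressions.}
Let $T_i=T(g_1,\dots,g_i,f,\dots,f)$, so that $T_0=T(f)$. By the definition of $F_i$,
\[
T_{i-1}=\E fF_i\qquad\text{and}\qquad T_i=\E g_iF_i\qquad(1\leq i\leq k).
\]
For $0\leq t\leq1$ we have $t(1-t)^m\leq te^{-mt}\leq1/(em)$. Hence
$\phi_iF_i\leq L/(em_i)$, and as $\E\mu\leq2$ we obtain
\begin{equation}\label{eq:Ti}
T_i\leq L/m_i.
\end{equation}
By (3), this holds for $i=0$ as well. Since $g\leq g_i$ for every $i$, it follows that
$T(g)\leq T_k\leq L^{-2}$.

\smallskip\noindent\textbf{The mass of $f$ survives.}
We have $1-\phi\leq\sum_i(1-\phi_i)\leq\sum_im_iF_i/L$. So~\eqref{eq:Ti} gives
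\begin{equation}\label{eq:mass}
\E f(1-\phi)\leq\sum_{i=1}^k\frac{m_iT_{i-1}}{L}
\leq\sum_{i=1}^k\frac{m_i}{m_{i-1}}=\frac kL.
\end{equation}

\smallskip\noindent\textbf{Replacing $\nu$ by $\mu$.}
Consider a product $F_{i_1}\cdots F_{i_n}$, with repetitions allowed. Write it as an
average over $n$ differences $d_1,\dots,d_n$. Replace each $d_r$ by $d_r+d$, and
average over $d$ too. The integrand is then a product of $(k-1)n$ factors
$v(x+ld_r+ld)$, where $v\colon G\to[0,B]$ and $l\in I=\{\pm1,\dots,\pm(k-1)\}$. Group
together the factors with the same $l$. This gives
\[
F_{i_1}(x)\cdots F_{i_n}(x)
=B^{(k-1)n}\,\E_{d_1,\dots,d_n}\E_d\prod_{l\in I}u_l(x+ld),
\]
where the functions $u_l\colon G\to[0,1]$ depend on $d_1,\dots,d_n$ but not on $x$ or
$d$. By Lemma~\ref{lem:cs},
\[
\bigl|\E(\nu-\mu)F_{i_1}\cdots F_{i_n}\bigr|\leq B^{(k-1)n}\|\nu-\mu\|_{U^{2k-2}}.
\]
Let $m=m_1+\dots+m_k\leq2L^{k+2}$. Multiplying out expresses $\phi$ as a sum of $2^m$
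such products, each with $n\leq m$ and with a coefficient in $[-1,1]$. Therefore (2)
gives
\[
|\E(\nu-\mu)\phi|\leq B^{km}\|\nu-\mu\|_{U^{2k-2}}\leq1/L.
\]
Combining this with~\eqref{eq:mass} and $f\leq\nu$, we conclude that
\[
\E f\leq\E\nu\phi+\frac kL\leq\E g+\frac{k+1}{L}.\qedhere
\]
\end{proof}

\section{The Cram\'er model and the sieve majorant}\label{sec:sieve}

We now construct the weights to which Proposition~\ref{prop:model} will be applied.
From here on, $N$ is sufficiently large in terms of $k$. With $\gamma=100^{-k}$, put
\[
L=\lfloor(\log N)^\gamma\rfloor,\qquad w=(\log N)^{1/2},\qquad
z=\exp(L^{k+3}),\qquad R=N^\gamma.
\]
Then $w<z<R$, and $z$ exceeds any fixed power of $\log N$. The choice of $\gamma$
ensures that
\begin{equation}\label{eq:sizes}
L^{2^k(k+2)^2}\leq w,\qquad\log z\leq(\log N)^{1/4},\qquad
R^{10\cdot4^k}\leq N^{1/5}.
\end{equation}
Let $W=\prod_{p\leq w}p\leq4^w=N^{o(1)}$, and let $b\in[W]$ be coprime to $W$. All
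estimates will be uniform in $b$. Take $M$ to be a prime in $(2N/W,4N/W]$, and
identify $G$ with $\{0,\dots,M-1\}$. For $y\in\{z,R\}$ and $x\in G$, define
\[
\mu_y(x)=\prod_{w<p<y}\frac{p}{p-1}1_{p\nmid Wx+b},\qquad\mu=\mu_z.
\]
Mertens' theorem gives $0\leq\mu_y\leq\log y$.

\subsection{Sieve upper bounds}

We quote the upper bound half of the fundamental lemma of the sieve.

\begin{lemma}[Upper bound sieve]\label{lem:sieve}
Let $\kappa\geq1$ be an integer, and let $Q$ be a product of distinct primes in
$(2\kappa,R)$. Let $\rho$ be a multiplicative function with
$0\leq\rho(p)\leq\kappa/p$ for $p\mid Q$. Then there are numbers
$\lambda_q\in[-1,1]$, supported on the divisors $q\leq R^{10\kappa}$ of $Q$, such that
\[
1_{(n,Q)=1}\leq\sum_{q\mid n}\lambda_q\quad\text{for all }n\geq1,\qquad
\sum_q\lambda_q\rho(q)\ll_\kappa\prod_{p\mid Q}(1-\rho(p)).
\]
\end{lemma}

\begin{proof}
This is~\cite[Lemma 6.8]{FI} with level $R^{10\kappa}$, after setting $\rho(p)=0$ for
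$p\nmid Q$ and restricting the weights to divisors of $Q$. The dimension condition
there holds by Mertens' theorem.
\end{proof}

To define the majorant, apply Lemma~\ref{lem:sieve} with $\kappa=1$,
$Q=\prod_{z\leq p<R}p$ and $\rho(q)=1/q$. Put
\begin{equation}\label{eq:nudef}
V=\sum_q\frac{\lambda_q}{q},\qquad\sigma(n)=\frac1V\sum_{q\mid n}\lambda_q,\qquad
\nu(x)=\mu(x)\sigma(Wx+b).
\end{equation}
Averaging the first inequality of the lemma over $n\in[Q]$ shows that
$V\geq\varphi(Q)/Q\geq1/\log N$. The second gives $V\ll\varphi(Q)/Q$. Thus, with
$\eta=\varphi(Q)/(QV)$,
\begin{equation}\label{eq:major}
\nu\geq\eta\mu_R\qquad\text{and}\qquad1\ll\eta\leq1.
\end{equation}

The sieve also bounds the dual functions.

\begin{lemma}[Dual function bound]\label{lem:dual}
Let $J\subseteq\{\pm1,\dots,\pm(k-1)\}$ with $|J|\leq k$, and let $y_j\in\{z,R\}$ for
$j\in J$. Then for every $x\in G$,
\[
\E_d\prod_{j\in J}\mu_{y_j}(x+jd)\ll(\log\log N)^k.
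\]
\end{lemma}

\begin{proof}
Split the range $0\leq d<M$ into $O(1)$ intervals, on each of which $x+jd$ is
represented in $\{0,\dots,M-1\}$ by $jd+a_j$, for integers $a_j=O(M)$ independent of
$d$. Fix one such interval $I$, and put
\[
b_j=Wa_j+b,\qquad\Delta=\prod_{\substack{j,j'\in J\\ j<j'}}|jb_{j'}-j'b_j|.
\]
Since $jb_{j'}-j'b_j\equiv(j-j')b\not\equiv0\pmod W$, we have
$1\leq\Delta\leq N^{O(1)}$.

Let $Q'$ be the product of the primes in $(w,R)$ that do not divide $\Delta$. For
$p\mid Q'$, the polynomials $Wjd+b_j$ in $d$ have distinct roots modulo $p$. Let
$t_p=\#\{j\in J:y_j>p\}$. The product being averaged is at most
$\prod_{w<p<R}(1-1/p)^{-t_p}$, and it vanishes unless $d$ avoids $t_p$ residue classes
modulo each $p\mid Q'$.

Let $n(d)$ be the product of the $p\mid Q'$ for which $d$ lies in one of these
classes. Take weights $\lambda_q'$ from Lemma~\ref{lem:sieve} for $Q'$, with
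$\kappa=k$ and $\rho(p)=t_p/p$. For $q\mid Q'$, there are $|I|\rho(q)+O(q)$ values
$d\in I$ with $q\mid n(d)$. Hence
\[
\#\{d\in I:n(d)=1\}\leq|I|\sum_q\lambda_q'\rho(q)+O(R^{20k})
\ll M\prod_{p\mid Q'}\Bigl(1-\frac1p\Bigr)^{t_p}.
\]
Here we used $1-t_p/p\leq(1-1/p)^{t_p}$, and the error was absorbed because
$R^{20k}\leq N^{1/5}$ and the last product is $\gg(\log N)^{-k}$. So $I$ contributes
$\ll(\Delta/\varphi(\Delta))^k\ll(\log\log N)^k$ to the average.
\end{proof}

\subsection{Linear forms estimates}

The two properties of $\mu$ described in the outline come from a single calculation.

\begin{lemma}[Linear forms estimates]\label{lem:forms}
Let $s\leq2k$ and $1\leq t\leq4^kL$. Let $\psi_1,\dots,\psi_t$ be distinct linear
forms in $\vec y=(y_1,\dots,y_s)$, with integer coefficients in $[-L,L]$, in each of
which $y_1$ has coefficient $1$. Then
\begin{equation}\label{eq:lf1}
\E_{\vec y\in G^s}\prod_{i=1}^t\mu(\psi_i(\vec y))=1+O(L^2/w).
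\end{equation}
If moreover $t\leq4^k$, then
\begin{equation}\label{eq:lf2}
\E_{\vec y\in G^s}\prod_{i=1}^t(\nu-\mu)(\psi_i(\vec y))=O(z^{-1/2}).
\end{equation}
In particular, $\E\mu\leq2$ and $\|\nu-\mu\|_{U^{2k-2}}\leq z^{-1/4^k}$.
\end{lemma}

\begin{proof}
The last sentence follows on taking $t=1$ in~\eqref{eq:lf1}, and the $2^{2k-2}$ forms
of the Gowers norm in~\eqref{eq:lf2}.

\smallskip\noindent\textbf{Passing to the integers.}
Let $H=\lfloor N^{1/2}\rfloor$. Write the variable of averaging as $\vec x+\vec y$,
with $\vec x\in G^s$ and $\vec y\in[H]^s$. Let $a_i\in\{0,\dots,M-1\}$ represent
$\psi_i(\vec x)$. Each $a_i$ is uniformly distributed, and $|\psi_i(\vec y)|\leq sLH$.
So, apart from a proportion $O(tLH/M)=N^{-1/2+o(1)}$ of the $\vec x$, we have
\[
0\leq a_i+\psi_i(\vec y)<M\qquad\text{for all }i\in[t]\text{ and }\vec y\in[H]^s.
\]
The product in~\eqref{eq:lf1} is at most $(\log N)^t=N^{o(1)}$. As
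$|\sigma|\leq R^{10}\log N$, the product in~\eqref{eq:lf2} has size at most
$N^{1/5+o(1)}$. The exceptional $\vec x$ therefore contribute $O(1/z)$. We fix any
other $\vec x$ and prove both estimates for the average over $\vec y\in[H]^s$. Put
\[
\theta_i(\vec y)=W(a_i+\psi_i(\vec y))+b,\qquad
\Pi(\vec y)=\prod_{i=1}^t\mu(a_i+\psi_i(\vec y)).
\]

Let $p>w$. Since $p>2L$, the forms $\psi_i$ are pairwise linearly independent modulo
$p$. Thus each condition $p\mid\theta_i(\vec y)$ has density $1/p$ in $\Z^s$, and any
two hold together with density $1/p^2$. The density $\rho(p)$ of the $\vec y$
satisfying at least one of them is then between $t/p-t^2/p^2$ and $t/p$. Consequently
\[
\mathfrak S:=\prod_{w<p<z}\frac{1-\rho(p)}{(1-1/p)^t}
=\prod_{w<p<z}\bigl(1+O(t^2/p^2)\bigr)=1+O(L^2/w).
\]

\smallskip\noindent\textbf{Primes below $z$.}
Suppose that $q\leq N^{1/5}$ has no prime factor below $z$, and that $E\subseteq\Z^s$
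is a union of cosets of $q\Z^s$, of density $\delta$. We claim that
\begin{equation}\label{eq:brun}
\E_{\vec y\in[H]^s}1_E(\vec y)\Pi(\vec y)=\delta\,(\mathfrak S+O(1/z)).
\end{equation}
The case $E=\Z^s$ gives~\eqref{eq:lf1}.

We use Brun's pure sieve. Let $m=\lceil(\log N)^{1/2}\rceil$. Let $X(\vec y)$ count
the primes in $(w,z)$ that divide $\prod_i\theta_i(\vec y)$, and let $e_j$ be the
$j$th elementary symmetric polynomial in the numbers $\rho(p)$, $w<p<z$. If
$q'\leq N^{1/4}$, each coset of $q'\Z^s$ contains a proportion
$(q')^{-s}(1+O(N^{-1/4}))$ of $[H]^s$. Since $qz^m\leq N^{1/4}$ by~\eqref{eq:sizes},
the Chinese remainder theorem gives
\[
\E_{\vec y\in[H]^s}1_E(\vec y)\binom{X(\vec y)}{j}
=\delta e_j\,(1+O(N^{-1/4}))\qquad(0\leq j\leq m).
\]
The Bonferroni inequalities state that
\[
\Bigl|1_{X=0}-\sum_{j<m}(-1)^j\binom Xj\Bigr|\leq\binom Xm,\qquad
\Bigl|\prod_{w<p<z}(1-\rho(p))-\sum_{j<m}(-1)^je_j\Bigr|\leq e_m.
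\]
(The second is the first, averaged over independent events of probabilities
$\rho(p)$.) As $\sum_{w<p<z}\rho(p)\leq t\log\log N=o(m)$, we have
$\sum_je_j\leq N^{o(1)}$ and $e_m\leq(t\log\log N)^m/m!\leq e^{-m}$. Hence
\[
\E_{\vec y\in[H]^s}1_E(\vec y)1_{X(\vec y)=0}
=\delta\Bigl(\prod_{w<p<z}(1-\rho(p))+O(e^{-m})\Bigr).
\]
Multiply by $\prod_{w<p<z}(1-1/p)^{-t}$, which is at most $(\log N)^t\leq e^m/z$. This
proves~\eqref{eq:brun}.

\smallskip\noindent\textbf{Primes above $z$.}
Now let $t\leq4^k$. The product in~\eqref{eq:lf2} equals
$\Pi\prod_{i=1}^t(\sigma(\theta_i)-1)$. It is enough to show that for every
$S\subseteq[t]$,
\begin{equation}\label{eq:S}
\E_{\vec y\in[H]^s}\Pi(\vec y)\prod_{i\in S}\sigma(\theta_i(\vec y))
=\mathfrak S+O(z^{-1/2}),
\end{equation}
because the main terms then cancel when we multiply out.

Let $Q$ and $\lambda_q$ be as in~\eqref{eq:nudef}. For a tuple
$\vec q=(q_i)_{i\in S}$ of divisors of $Q$, let $\delta(\vec q)$ be the density of the
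$\vec y\in\Z^s$ with $q_i\mid\theta_i(\vec y)$ for all $i\in S$. If every
$\lambda_{q_i}$ is nonzero, then $\prod_iq_i\leq R^{10t}\leq N^{1/5}$. So
by~\eqref{eq:brun}, the left-hand side of~\eqref{eq:S} is
\begin{equation}\label{eq:expand}
V^{-|S|}\sum_{\vec q}\Bigl(\prod_{i\in S}\lambda_{q_i}\Bigr)\delta(\vec q)\,
(\mathfrak S+O(1/z)).
\end{equation}
If the $q_i$ are pairwise coprime, then $\delta(\vec q)=\prod_iq_i^{-1}$. In general,
both $\delta(\vec q)$ and $\prod_iq_i^{-1}$ are at most
\[
\delta^*(\vec q)=\prod_{p\mid Q}p^{-\min(2,\,\#\{i\in S\,:\,p\mid q_i\})}.
\]
A tuple is specified by choosing, for each $p\mid Q$, the set of $i$ with $p\mid q_i$.
Hence
\begin{gather*}
\sum_{\vec q}\delta^*(\vec q)\leq\prod_{p<R}\Bigl(1+\frac{2^t}{p}\Bigr)
\ll(\log N)^{2^t},\\
\sum_{\vec q\text{ not pairwise coprime}}\delta^*(\vec q)
\ll(\log N)^{2^t}\sum_{p\geq z}\frac{2^t}{p^2}\ll\frac{(\log N)^{2^t}}{z}.
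\end{gather*}
Since $|\lambda_q|\leq1$ and $1/V\leq\log N$, the expression~\eqref{eq:expand} is
therefore
\[
\mathfrak S\,V^{-|S|}\Bigl(\sum_q\frac{\lambda_q}{q}\Bigr)^{|S|}
+O\Bigl(\frac{(\log N)^{O(1)}}{z}\Bigr)=\mathfrak S+O(z^{-1/2}).
\]
This proves~\eqref{eq:S}, and with it the lemma.
\end{proof}

\section{Varnavides' argument and the density bound}\label{sec:final}

It remains to show that a function $g\leq\mu$ with few progressions has small mean. We
keep the notation of Section~\ref{sec:sieve}. The first step is to check that the
weights on the other terms of an $L$-term progression do not affect a count involving
at most $k$ of its terms.

\begin{lemma}[Generalised von Neumann estimate]\label{lem:neumann}
Let $0\leq g\leq\mu$, and let $P\subseteq[L]$ with $|P|\leq k$. Then
\[
\E_{x,d}\prod_{j\in P}g(x+jd)\prod_{j\in[L]\setminus P}\mu(x+jd)
=\E_{x,d}\prod_{j\in P}g(x+jd)+O(L^{-2}).
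\]
\end{lemma}

\begin{proof}
If $P$ is empty, this follows from~\eqref{eq:lf1} and~\eqref{eq:sizes}. Otherwise,
apply Lemma~\ref{lem:cs} with $I=P$, $u_i=g/\log z$ and
\[
\Phi(x,d)=\prod_{j\in[L]\setminus P}\mu(x+jd)-1.
\]
Multiply out the right-hand side of that lemma. We obtain $2^{2^{|P|}}$ terms, half of
them with each sign. Each is the average of a product of values of $\mu$ at some of
the forms
\[
x+jd+\sum_{i\in S}(j-i)h_i\qquad(j\in[L]\setminus P,\ S\subseteq P).
\]
There are at most $2^kL$ such forms. They are distinct, because the coefficients
determine $j$ and $S$. By~\eqref{eq:lf1}, each average is $1+O(L^2/w)$, so the signed
sum is $O(L^2/w)$. The error in the statement is therefore
\[
\ll(\log z)^k(L^2/w)^{1/2^k}\leq L^{k(k+3)+1-(k+2)^2}\leq L^{-2},
\]
by~\eqref{eq:sizes}.
\end{proof}

\begin{lemma}[Varnavides' bound in the Cram\'er model]\label{lem:var}
If $0\leq g\leq\mu$, then
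\[
\E g\leq\frac{r_k(L)}{L}+L\,T(g)+O(1/L).
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of nontrivial $k$-term progressions in $[L]$, so that
$|\mathcal P|\leq L^2$. Every $S\subseteq[L]$ satisfies
\[
|S|\leq r_k(L)+\#\{P\in\mathcal P:P\subseteq S\},
\]
as one sees by deleting a point from each progression in $S$. Write $g=\mu\phi$ with
$\phi\colon G\to[0,1]$. Given $x,d\in G$, choose $S$ at random, including each $j$
independently with probability $\phi(x+jd)$. Taking expectations gives
\[
\sum_{j\in[L]}\phi(x+jd)\leq r_k(L)+\sum_{P\in\mathcal P}\prod_{j\in P}\phi(x+jd).
\]
Multiply by $\prod_{j\in[L]}\mu(x+jd)$, average over $x$ and $d$, and apply
Lemma~\ref{lem:neumann} to each term. Since $M>L$ is prime, we have
$\E_{x,d}\prod_{j\in P}g(x+jd)=T(g)$ for every $P\in\mathcal P$. We obtain
\[
L\,\E g\leq r_k(L)+L^2T(g)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
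We may assume that $N$ is large. We may also assume that $|\mathcal A|\geq2R$, since
otherwise the relative density is $O(1/L)$. The primes $p\geq R$ are coprime to $W$,
so we can choose $b$ such that the set
\[
A=\{x\geq0:Wx+b\in\mathcal A,\ Wx+b\geq R\}
\]
has at least $|\mathcal A|/(2\varphi(W))$ elements. Note that $A\subseteq[0,M/2)$.

Put $f=\eta\mu_R1_A$. By~\eqref{eq:major}, we have $f\leq\nu$ and $f\leq\mu_R$. On $A$,
the function $\mu_R$ equals $\prod_{w<p<R}p/(p-1)\gg(\varphi(W)/W)\log N$. Together
with Chebyshev's bound, this gives
\begin{equation}\label{eq:meanf}
\E f\gg\frac{|\mathcal A|\log N}{N}\gg\frac{|\mathcal A|}{|[N]\cap\PP|}.
\end{equation}

We check the hypotheses of Proposition~\ref{prop:model} with $B=\log N$. We have
$f,\mu\leq B$, and $\E\mu\leq2$ by Lemma~\ref{lem:forms}. Hypothesis (1) follows from
Lemma~\ref{lem:dual}, because $(\log\log N)^k=o(L)$. Hypothesis (2) follows from
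Lemma~\ref{lem:forms}, because
\[
4^{-k}L^{k+3}\geq\log L+2kL^{k+2}\log\log N.
\]
For (3), note that if $x_1,x_2,x_3\in A$ satisfy $x_1+x_3\equiv2x_2\pmod M$, then
$x_1+x_3=2x_2$. A $k$-term progression in $A\subseteq G$ thus gives one in
$\mathcal A$, and must be trivial. Hence $T(f)\leq(\log N)^k/M\leq L^{-k-2}$.

Let $g$ be the function given by the proposition. By Lemma~\ref{lem:var} and the bound
$T(g)\leq L^{-2}$,
\[
\E f\leq\E g+\frac{k+1}{L}\leq\frac{r_k(L)+O(1)}{L}\ll\frac{r_k(L)}{L}.
\]
The theorem now follows from~\eqref{eq:meanf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $N$ is large. Then $\log L\gg\log\log N$ and
$\log\log L\geq\frac12\log\log\log N$. Inserting~\eqref{eq:sz} into
Theorem~\ref{thm:transfer} gives the result, with $c_4=c_4'$ and with $c_k=c_k'/2$ for
$k\geq5$.
\end{proof}

\end{document}
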